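\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\Pf}{\noindent{\em Proof}. }
\newcommand{\EPf}{\hfill\rule{2mm}{2mm}\medbreak}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{{\cal A}}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\lie}{\mathfrak l}
\newcommand{\s}{\mathfrak s}

\begin{document}
\title{A Groenewold--van Hove Theorem for Strict Quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give general necessary conditions for a strict deformation quantization to be invariant, as asked for by Rieffel in \cite{R2}. They express a mean value property of the moment map and lead to a sharp bound on the dimension of transitive algebraic symmetry groups. We also prove that no continuous strict quantization of a closed symplectic manifold is equivariant under the flows of $H$, $H^2$ and $H^3$ unless $H$ is locally constant, and that strict quantization cannot be made a functor. Dirac's condition is only assumed to hold asymptotically.
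\end{abstract}

\section*{Introduction}

In \cite[Question 15]{R2}, Rieffel asks for conditions that a group action on a Poisson manifold must satisfy if it preserves some strict deformation quantization. Many actions do preserve one. The Weyl product on $\R^{2n}$ is invariant under the affine symplectic group. Bieliavsky and Massar \cite{BM} change the Fourier variables in the Weyl product by hyperbolic functions, and obtain a product invariant under the Iwasawa subgroup of $SU(1,n)$. Bieliavsky and Gayral \cite{BG} extend this to all negatively curved K\"ahlerian groups. One would like to know how much symmetry such a product can have. The negative example recorded in \cite{R2} is the sphere with its rotations \cite{R1}. It rests on Wassermann's classification of the ergodic actions of $SU(2)$.

The natural place to look for an obstruction is the Groenewold--van Hove theorem, by which exact quantization stops at Hamiltonians of degree two. However, a strict quantization only satisfies
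\begin{equation}\label{DIRAC}
\frac{i}{\hbar}[Q_\hbar f,Q_\hbar g]=Q_\hbar\{f,g\}+o(1),
\end{equation}
while Groenewold's discrepancy in this formula has size $\hbar^2$. Condition (\ref{DIRAC}) does not even detect the Jacobi identity, since Li \cite{Li} quantizes every bivector field. Gotay, Grundling and Tuynman \cite{GGT} nevertheless suggested that weakening Dirac's rule in this way might not remove the obstructions.

We show that they persist as obstructions to symmetry. Precise hypotheses are given in the text.
\begin{enumerate}
\item[(i)] Let some vector fields be symmetries of a strict deformation quantization, with moment map $\mu$. The symbol of any relation between these fields vanishes on the tangent vectors $d\mu_x(v)$. We prove that it must also vanish on the \emph{chords} $\mu(y)-\mu(x)$, to infinite order at $y=x$ (Theorem \ref{MVT}).
\item[(ii)] A transitive algebraic group of such symmetries of a symplectic manifold of dimension $2n$ has dimension at most $n(2n+3)$, and its isotropy algebra acts faithfully on the tangent space (Theorem \ref{DIM}). The Weyl product attains the bound.
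\item[(iii)] A continuous strict quantization, whose range need not be an algebra, is never equivariant under the flows of $H$, $H^2$ and $H^3$ if $H$ has a compact family of non-stationary orbits (Theorem \ref{CUBIC}). The first two flows can be symmetries.
\item[(iv)] No strict quantization of $C_c^\infty(M)$, for any non-zero Poisson bracket, is equivariant under all Hamiltonian diffeomorphisms (Theorem \ref{FUNCTOR}). This holds without continuity, and in any normed algebra.
\end{enumerate}
No irreducibility, positivity, trace or expansion in $\hbar$ is assumed. Conversely, a regular mean value rule produces an invariant quantization, and the change of variable of \cite[Section 4]{BM} is the mean value rule of a hyperbola.

The closest earlier results are formal. A natural star product determines a symplectic connection (Gutt and Rawnsley \cite{GR}, extending a theorem of Lichnerowicz), so its symmetries obey the bound in (ii). Actions without invariant star products are given in \cite{ACMP,T}. Such results concern the coefficients of $\hbar^2$ and beyond, which do not exist here. Hawkins' obstruction for the sphere \cite{Ha} also assumes an expansion to second order. In the positive direction, Clou\^atre and Timko \cite{CT} construct equivariant maps satisfying (\ref{DIRAC}) when the product and the bracket are completely bounded for an invariant norm.

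The plan is the following.
\begin{enumerate}
\item[\ref{PREL}] {\bf Strict quantizations and their symmetries}\\
We fix the definitions and attach two cones $V\subset W$ to a space of vector fields.
\item[\ref{GUESS}] {\bf Guessing the obstruction}\\
A heuristic computation, used in no proof, shows why chords appear.
\item[\ref{SDQ}] {\bf Strict Deformation Quantization}\\
We obtain (i) by applying a relation to $\exp(itQ_\hbar f/\hbar)$, and (ii) by counting relations.
\item[\ref{SQ}] {\bf Strict Quantization}\\
We prove (iii) and (iv) by localizing, at fixed $\hbar$, in arbitrarily short intervals of values of $H$.
\item[\ref{ONE}] {\bf Mean value rules and the case $n=1$}\\
We give the converse construction and the examples showing sharpness.
\item[\ref{FURTHER}] {\bf Remark for further developments}
\end{enumerate}

\section{Strict quantizations and their symmetries}\label{PREL}

\subsection{Notations and preliminaries}

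Let $M$ be a Poisson manifold and write $X_f=\{f,\,\cdot\,\}$. Let $\A$ be a dense $*$-subalgebra of $C_0(M)$ which consists of smooth functions and is stable under the bracket. The parameter $\hbar$ runs through a subset of $(0,1]$ accumulating at $0$.

\begin{dfn}\label{DEF}
A {\bf strict quantization} is a family of linear $*$-preserving maps $Q_\hbar:\A\to A_\hbar$ into $C^*$-algebras such that, for all $f,g\in\A$ and as $\hbar\to0$,
\begin{enumerate}
\item[(Q1)] $\|Q_\hbar f\|\to\|f\|_\infty$;
\item[(Q2)] $\|Q_\hbar f\,Q_\hbar g-Q_\hbar(fg)\|\to0$;
\item[(Q3)] $\|\frac i\hbar[Q_\hbar f,Q_\hbar g]-Q_\hbar\{f,g\}\|\to0$.
\end{enumerate}
It is a {\bf strict deformation quantization} if each $Q_\hbar(\A)$ is a subalgebra of $A_\hbar$.
\end{dfn}

This covers the definitions of Landsman \cite{La}, and those of \cite{R2} when the involution is not deformed. We need neither the injectivity of $Q_\hbar$ nor continuity in $\hbar>0$. We usually write $Q$ for $Q_\hbar$.

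\begin{dfn}
A strict quantization is {\bf equivariant} under a Poisson diffeomorphism $\Phi$ if $\Phi^*\A=\A$ and each $A_\hbar$ has an automorphism $\alpha$ with $\alpha\circ Q=Q\circ\Phi^*$. A Poisson vector field $X$ is a {\bf symmetry} of a strict deformation quantization if $X\A\subset\A$ and each algebra $Q(\A)$ has a derivation $\delta_X$ with $\delta_X\circ Q=Q\circ X$.
\end{dfn}

When $Q$ is injective, a symmetry is simply a Poisson vector field which is a derivation of all the deformed products. The symmetries form a Lie algebra.

\subsection{Relations, tangent vectors and chords}

Let $E$ be a finite-dimensional real space of Poisson vector fields, with basis $(X_j)$. Define
$$
\Psi:T^*M\to E^*,\qquad\langle\Psi(\xi),X\rangle=\xi(X).
$$
For a word $w=(w_1,\dots,w_l)$, put $X_w=X_{w_1}\cdots X_{w_l}$. A {\bf relation} of degree $k\geq1$ is an identity $\sum_{|w|\leq k}c_wX_w=0$ between differential operators on $M$, with $c_w\in\C$. Its {\bf symbol} is the polynomial
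$$
p(\tau)=\sum_{|w|=k}c_w\,\tau_{w_1}\cdots\tau_{w_k}\qquad(\tau\in E^*_\C,\ \tau_j=\langle\tau,X_j\rangle).
$$
Let $W\subset E^*_\C$ be the common zero set of the symbols of all relations, and let $V$ be the Zariski closure of $\Psi(T^*M)$. Since $p\circ\Psi$ is the principal symbol of the zero operator, $V\subset W$.

Suppose that $M$ is symplectic. On a simply connected open set there is a {\bf moment map} $\mu$ with values in $E^*$, defined by $X=X_{\mu_X}$ where $\mu_X=\langle\mu,X\rangle$. It satisfies
\begin{equation}\label{PSIMU}
\Psi(df)=d\mu(-X_f).
\end{equation}
Thus the values of $\Psi$ are the {\bf tangent vectors} $d\mu_x(v)$. We call $\mu(y)-\mu(x)$ a {\bf chord}.

\section{Guessing the obstruction}\label{GUESS}

An element of a deformed algebra is both a function and an operator. Suppose that it is an approximate eigenvector of each $X\in E$, with eigenvalue $i\langle\tau,X\rangle/\hbar$. A function with this property looks like $e^{iS/\hbar}$, so $\tau=\Psi(dS)$ is a tangent vector. An operator with this property moves a wave packet from a point $x$ to a point $y$, and $\tau$ is the momentum transferred, a chord. One therefore expects every chord to be a tangent vector.

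For a plane curve this is Cauchy's mean value theorem. For the twisted cubic $\mu=(H,H^2/2,H^3/3)$ it fails. The tangent vectors satisfy $\tau_0\tau_2=\tau_1^2$, whereas the chord from $H=a$ to $H=b$ satisfies
\begin{equation}\label{TWISTED}
\tau_0\tau_2-\tau_1^2=\frac{(b-a)^4}{12}.
\end{equation}
A chord of length $\hbar$ produces a discrepancy far below the error in (\ref{DIRAC}). There are two ways to detect it. In Section \ref{SDQ} we use chords of length independent of $\hbar$. In Section \ref{SQ} we average over the group for an infinite time, which detects any non-zero discrepancy.

\section{Strict Deformation Quantization}\label{SDQ}

\subsection{The mean value theorem}

\begin{thm}\label{MVT}
Let $E$ consist of symmetries of a strict deformation quantization of $M$, and let $p$ be the symbol of a relation.
\begin{enumerate}
\item[(i)] For every real $f\in\A$ and every integral curve $\gamma$ of $-X_f$, the function
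$$
t\longmapsto p\Big(\int_0^t\Psi(df_{\gamma(s)})\,ds\Big)
$$
vanishes to infinite order at $t=0$.
\item[(ii)] If $M$ is symplectic, then $p(\mu(y)-\mu(x))$ vanishes to infinite order along the diagonal. In particular, if $\mu$ is analytic on a connected open set, all its chords lie in $W$.
\end{enumerate}
\end{thm}

\Pf
Let $\sum c_wX_w=0$ be the relation and $k$ its degree. Applying it to the function $1$ shows that it has no constant term. Put
$$
F=Qf,\qquad\beta_s(b)=e^{-isF/\hbar}\,b\,e^{isF/\hbar},\qquad\delta_w=\delta_{X_{w_1}}\cdots\delta_{X_{w_l}}.
$$
The maps $\beta_s$ are isometric. For $N\geq1$ the power $F^N$ lies in $Q(\A)$, so
\begin{equation}\label{KILL}
\sum_wc_w\,\delta_w(F^N)=0.
\end{equation}
For a set $S$ of positions in the word $w$, let $X_S$ be the operator given by the corresponding subword. Leibniz's rule gives
$$
\delta_w(F^N)=\sum_{(S_1,\dots,S_r)}\ \sum_{n_0+\dots+n_r=N-r}F^{n_0}\,Q(X_{S_1}f)\,F^{n_1}\cdots Q(X_{S_r}f)\,F^{n_r},
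$$
where $(S_1,\dots,S_r)$ runs through the ordered partitions of the positions into non-empty sets. Let $0\leq t\leq1$ and $\Delta_r=\{t\geq s_1\geq\dots\geq s_r\geq0\}$. With $s_0=t$ and $s_{r+1}=0$, the integral of $\prod_{j=0}^r(s_j-s_{j+1})^{n_j}/n_j!$ over $\Delta_r$ is $t^N/N!$. Summing the norm convergent series, we obtain
$$
e^{-itF/\hbar}\sum_{N\geq1}\frac{(it/\hbar)^N}{N!}\,\delta_w(F^N)
=\sum_{(S_1,\dots,S_r)}\Big(\frac i\hbar\Big)^r\int_{\Delta_r}\beta_{s_1}(QX_{S_1}f)\cdots\beta_{s_r}(QX_{S_r}f)\,ds.
$$
By (Q1), these integrals stay bounded as $\hbar\to0$. Multiply by $(\hbar/i)^kc_w$ and sum over $w$. The left side vanishes by (\ref{KILL}), and the terms with $r<k$ are $O(\hbar)$. Hence
\begin{equation}\label{TOP}
\sum_{|w|=k}c_w\sum_{\sigma\in\mathfrak S_k}\int_{\Delta_k}\beta_{s_1}(QX_{w_{\sigma(1)}}f)\cdots\beta_{s_k}(QX_{w_{\sigma(k)}}f)\,ds=O(\hbar).
\end{equation}

Set $L=-X_f$, fix an integer $m$, and let $T_s=\sum_{j<m}s^jL^j/j!$. For $g\in\A$, condition (Q3) gives $\frac d{ds}\beta_s(Qg)=\beta_s(QLg)+o(1)$, uniformly in $s$. Using this for $g,Lg,\dots,L^{m-1}g$ and integrating, we get
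$$
\|\beta_s(Qg)-Q(T_sg)\|\leq\frac{s^m}{m!}\|L^mg\|_\infty+o(1),
$$
uniformly for $0\leq s\leq1$. Replace each $\beta_s(Qg)$ in (\ref{TOP}) by $Q(T_sg)$. The error is at most $Ct^m+o(1)$, with $C$ independent of $t$. The new expression is a finite linear combination of products of quantized functions. By (Q2) it equals $Q(R_t)+o(1)$, where
$$
R_t=\sum_{|w|=k}c_w\prod_{j=1}^k\int_0^tT_s(X_{w_j}f)\,ds\ \in\A .
$$
Letting $\hbar\to0$ gives $\|R_t\|_\infty\leq Ct^m$. Now $(T_sg)(\gamma(0))=g(\gamma(s))+O(s^m)$, so the function in (i) is $R_t(\gamma(0))+O(t^m)$. As $m$ is arbitrary, (i) follows.

For (ii), note first that the differentials of the real elements of $\A$ fill $T_x^*M$ for $x$ in a dense set. Otherwise their span has constant rank less than $\dim M$ on some open set. Then all elements of $\A$ are constant on some submanifold of positive dimension, contrary to density.

Fix such a point $x$. By (\ref{PSIMU}), the integral in (i) is $\mu(\gamma(t))-\mu(\gamma(0))$. So $y\mapsto p(\mu(y)-\mu(x))$ vanishes to infinite order along curves issuing from $x$ with every initial velocity. Its Taylor series at $x$ therefore has no lowest non-zero term. By continuity, the same holds for all $x$.
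\EPf

\begin{cor}\label{COR}
Let $H$ be a real smooth function on a Poisson manifold. If the Hamiltonian fields of $H$, $H^2$ and $H^3$ are symmetries of a strict deformation quantization, then $X_H=0$.
\end{cor}

\Pf
The fields $X_j=H^jX_H$ $(j=0,1,2)$ satisfy $X_0X_2-X_1^2=0$. Along $\gamma$ one has $X_Hf=\frac d{ds}H(\gamma(s))$. Theorem \ref{MVT}(i) and (\ref{TWISTED}) show that $(H(\gamma(t))-H(\gamma(0)))^4$ vanishes to infinite order. Thus $X_Hf=0$ for all $f\in\A$, and $\A$ separates points.
\EPf

\begin{ex}
{\rm Let $N$ be a manifold of dimension at least $2$. No strict deformation quantization of $T^*N$ has the lifts of all compactly supported vector fields as symmetries. Indeed, in a chart take $Y=\chi\,\partial_1$ with $\chi$ a bump function, and let $h(\xi)=\xi(Y)$. The lifts of $x_2^jY$ $(0\leq j\leq3)$ are
$$
X_j=x_2^j\,X_h+jx_2^{j-1}h\,X_{x_2}.
$$
The operators $x_2$, $h$, $X_h$ and $X_{x_2}$ commute. It follows that $p(X_0,\dots,X_3)=0$ for
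$$
p=(\tau_0\tau_3-\tau_1\tau_2)^2-4(\tau_0\tau_2-\tau_1^2)(\tau_1\tau_3-\tau_2^2).
$$
On the chord $\tau_j=h'x_2'^{\,j}-hx_2^j$ one finds $p=h^2h'^2(x_2'-x_2)^6$, which contradicts Theorem \ref{MVT}(ii).}
\end{ex}

\subsection{The dimension bound}

In this subsection $M$ is a connected real analytic manifold of dimension $2n$ with a symplectic form. We call a space of analytic vector fields {\bf algebraic} if, in some analytic chart, the coefficients of its elements are algebraic functions. The fundamental fields on any coadjoint orbit of a real algebraic group are an example. A Lie algebra of vector fields is {\bf transitive} if it spans each tangent space.

\begin{thm}\label{DIM}
Let $\g$ be an algebraic Lie algebra of symmetries of a strict deformation quantization of $M$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\g$ is finite-dimensional and nilpotent;
\item[(b)] $\g$ is finite-dimensional and transitive;
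\item[(c)] $\g$, of any dimension, has an open orbit in $T^*M$.
\end{enumerate}
Then $\dim\g\leq n(2n+3)$. In case (b), the isotropy algebra of each point $x$ acts faithfully on $T_xM$.
\end{thm}

There is no such bound classically. For every $d$, the Hamiltonians $p,q,q^2,\dots,q^d$ define a transitive nilpotent algebra on $\R^2$.

The proof uses three lemmas. The first says that there are as many relations as the tangent vectors allow. Let $E$ be algebraic. Since $\Psi$ is analytic and $T^*M$ is connected, $V$ is irreducible. Since the components of $\Psi$ are algebraic functions, $\dim V$ is the generic rank of $\Psi$.

\begin{lem}\label{COUNT}
Let $E$ be algebraic. If $\dim V=4n$, or if $E$ is a nilpotent Lie algebra, then $\dim W=\dim V$.
\end{lem}

\Pf
We first show that $\dim W\leq4n$ in all cases. In the chart, the coefficients of $E$ lie in a finite extension $\C(x)[\theta]$ of $\C(x)$. For a suitable polynomial $D(x)\neq0$, the algebra $\C[x,\theta,D^{-1}]$ contains them and is stable under the $\partial_i$. It has Krull dimension $2n$. An operator $X_w$ with $|w|\leq N$ has order at most $N$, and its coefficients have degree $O(N)$ in $x,\theta,D^{-1}$. These operators therefore span a space of dimension $O(N^{4n})$, on the chart and, by analyticity, on $M$.

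Consequently the ordered monomials in any $4n+1$ elements of $E$ are linearly dependent. The symbol of such a relation is a non-zero polynomial in these elements which vanishes on $W$. Hence $\dim W\leq4n$.

Now let $E=\n$ be nilpotent, with simply connected group $G$. Let $J$ be the kernel of the action of $U=U(\n_\C)$ on functions. The symbols of relations span ${\rm gr}\,J$, so $\dim W$ is the Gelfand--Kirillov dimension of $U/J$. We use three known results.
\begin{enumerate}
\item[1.] The Dixmier map $\lambda\mapsto I(\lambda)$ induces a homeomorphism from the space of coadjoint orbits in $\n_\C^*$, with the quotient Zariski topology, onto the primitive spectrum of $U$ \cite{Co}. For real $\lambda$, the ideal $I(i\lambda)$ annihilates the smooth vectors of the Kirillov representation $\pi_\lambda$ \cite{D}.
\item[2.] For a subalgebra $\mathfrak h\subset\n$, the space $L^2(G/\exp\mathfrak h)$ is a direct integral of representations $\pi_\lambda$ with $\lambda\in\mathfrak h^\perp$ \cite{CGG}.
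\item[3.] If $I\subsetneq I'$ are prime ideals of $U$, then ${\rm GKdim}\,U/I'\leq{\rm GKdim}\,U/I-1$ \cite[Chapter 3]{KL}.
\end{enumerate}
For an invariant irreducible subvariety $Y\subset\n_\C^*$, put $I(Y)=\bigcap_{\lambda\in Y}I(\lambda)$. By 1, this ideal is prime, and $Y\mapsto I(Y)$ is strictly decreasing. The cone $V$ is invariant, because $\Psi$ is infinitesimally equivariant.

We claim that $I(V)\subset J$. Let $\n_x$ be the isotropy algebra of $x\in M$. Then $\n_x^\perp=\Psi(T_x^*M)$, so $i\n_x^\perp\subset V$. By 1 and 2, each $P\in I(V)$ annihilates $C_c^\infty(G/\exp\n_x)$. The $\n$-orbit of $x$ is locally isomorphic to $G/\exp\n_x$, so $(Pu)(x)=0$ for every smooth function $u$. This proves the claim.

Next, let $Y\supsetneq V$ be invariant and irreducible. The ideal of $V$ in $\C[Y]$ is a non-zero locally finite module over a unipotent group, so it contains a non-zero invariant. A component of the zero set of this invariant contains $V$, is invariant, and has codimension one in $Y$. Starting from $Y=\n_\C^*$, we get a chain of invariant irreducible varieties of length ${\rm codim}\,V$ ending at $V$. By 3,
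$$
\dim W\leq{\rm GKdim}\,U/I(V)\leq\dim\n-{\rm codim}\,V=\dim V .
$$
\EPf

The next argument is modelled on the vanishing of the third fundamental form in the theory of degenerate secant varieties (see \cite{GH}).

\begin{lem}\label{JET}
Let $E$ be an algebraic space of symmetries with $\dim W=\dim V$. For $x$ in a dense open set, no non-zero element of $E$ has vanishing $1$-jet at $x$. In particular $\dim E\leq n(2n+3)$.
\end{lem}

\Pf
Work in a chart. Let $q$ be a homogeneous polynomial vanishing on $W$. Some power of $q$ lies in the ideal generated by the symbols of relations. By Theorem \ref{MVT}(ii), $q$ vanishes to infinite order in $t$ on
$$
\frac{\mu(x+tv)-\mu(x-tv)}{2t}=d\mu_x(v)+\frac{t^2}6\,d^3\mu_x(v,v,v)+O(t^4).
$$
Thus $d^3\mu_x(v,v,v)$ lies in the Zariski tangent space of $W$ at $d\mu_x(v)$.

By hypothesis $V$ is an irreducible component of $W$. For $(x,v)$ in a dense open set, $d\mu_x(v)$ is a smooth point of $V$ lying on no other component, and $(x,v)\mapsto d\mu_x(v)$ has rank $\dim V$. The tangent space of $W$ is then spanned by the image of the differential of this map. So there are vectors $w,w'$ with
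\begin{equation}\label{THIRD}
d^3\mu_x(v,v,v)=d^2\mu_x(v,w)+d\mu_x(w').
\end{equation}

Let $E_x$ be the space of $Z\in E$ with vanishing $1$-jet at $x$, that is, with $d\mu_Z(x)=0$ and $d^2\mu_Z(x)=0$. For $x$ in a dense open set, (\ref{THIRD}) holds for an open set of vectors $v$. Pairing it with $Z\in E_x$ gives $d^3\mu_Z(x)=0$.

Restrict to a connected open set of such points on which $\dim E_x$ is constant, and let $x\mapsto Z(x)\in E_x$ be smooth. Differentiate the two equations defining $E_x$. Since $d^2\mu_{Z(x)}$ and $d^3\mu_{Z(x)}$ vanish at $x$, we find $\partial_iZ(x)\in E_x$. Hence $E_x$ does not depend on $x$. Its elements vanish on an open set, so they are zero.

Finally, $X\mapsto(d\mu_X(x),d^2\mu_X(x))$ embeds $E$ in a space of dimension $2n+n(2n+1)$.
\EPf

\begin{lem}\label{NIL}
Let $\g$ be a finite-dimensional transitive Lie algebra of analytic symplectic vector fields on $M$. An element of $\g$ whose $1$-jet vanishes at a point $x$ lies in the nilradical.
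\end{lem}

\Pf
Recall from \cite[Chapter I, \S5]{Bo} that the nilradical, that is, the largest nilpotent ideal, consists of the ad-nilpotent elements of the radical. It lies in the kernel of the Killing form, and this kernel lies in the radical.

Put $\g_{-1}=\g$, and for $j\geq0$ let $\g_j$ consist of the fields whose $j$-jet vanishes at $x$. Then $[\g_i,\g_j]\subset\g_{i+j}$, and $\g_j=0$ for large $j$. The leading Taylor term of $\mu_X-\mu_X(x)$ identifies $\g_j/\g_{j+1}$ with a space $\lie_j$ of homogeneous polynomials of degree $j+2$ on $T_xM$. With the constants $\lie_{-2}=\R$, these form a graded Lie algebra $\lie$ under the Poisson bracket of $T_xM$, and $\lie/\R={\rm gr}\,\g$. By transitivity, $\lie_{-1}=T_x^*M$.

By Mostow's theorem \cite{Mo}, a fully reducible group of automorphisms preserves some Levi subalgebra. So $\lie$ has a graded Levi subalgebra $\s$. If $\s$ contained a non-zero linear form $\ell$, then $1=\{\ell,\ell'\}$ for some $\ell'\in\lie_{-1}$. The $\s$-invariant element $1$ would lie in $[\s,\lie]$, contrary to complete reducibility. Hence $\lie_{-1}$ lies in the radical. Its elements are ad-nilpotent, so it lies in the kernel of the Killing form of $\lie$.

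Let $Z\in\g_1$ and $Y\in\g$. The operator ${\rm ad}Z\,{\rm ad}Y$ preserves the filtration. Its trace is the Killing form of $\lie$ evaluated on the classes of $Z$ in $\lie_1$ and of $Y$ in $\lie_{-1}$, which is zero. Thus $Z$ lies in the radical of $\g$. It is ad-nilpotent because ${\rm ad}Z$ raises the filtration.
\EPf

\noindent{\sl Proof of Theorem \ref{DIM}.}
Case (a) follows from Lemmas \ref{COUNT} and \ref{JET}.

In case (b), apply these lemmas to the nilradical. With Lemma \ref{NIL}, they show that at some point no non-zero element of $\g$ has vanishing $1$-jet. The same holds at every point by transitivity, and both assertions follow.

In case (c), the lift of $X$ to $T^*M$ is the Hamiltonian field of $\langle\Psi,X\rangle$. So $\Psi$ has rank $4n$ at some point, for every sufficiently large finite-dimensional subspace $E\subset\g$. Lemmas \ref{COUNT} and \ref{JET} bound the dimension of all these subspaces.
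\EPf

\section{Strict Quantization}\label{SQ}

We now drop the assumption that $Q(\A)$ is an algebra, so that (\ref{KILL}) is no longer available. We call a strict quantization {\bf continuous} if $C_c^\infty(M)\subset\A$ and each $Q_\hbar$ is continuous on $C_c^\infty(M)$ for the topology of test functions. No uniformity in $\hbar$ is required.

\subsection{Three flows}

\begin{thm}\label{CUBIC}
Let $H$ be a real smooth function on a Poisson manifold, with $X_H$ complete. Suppose that there is a non-zero $e\in C_c^\infty(M)$ such that $X_He=0$ and $X_H$ has no zero on the support of $e$. Then no continuous strict quantization is equivariant under the flows of $H$, $H^2$ and $H^3$.
\end{thm}

On a closed connected symplectic manifold the hypothesis holds for every non-constant $H$. One takes $e=\theta(H)$, with $\theta$ supported near a regular value that $H$ attains.

The main step is a statement about a single $C^*$-algebra.

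\begin{lem}\label{RES}
Let $\alpha$ be a strongly continuous action of $\R^3$ on a $C^*$-algebra, with generators $\delta_0,\delta_1,\delta_2$, and let $\varphi$ be an invariant state. Suppose that each of $w,b,b'$ has the form $\delta_0y$, where $y$ is smooth and $(\delta_0\delta_2-\delta_1^2)y=0$. If $\delta_0b'=\delta_1b$, then
$$
\varphi(w\,[b',b])=0 .
$$
\end{lem}

\Pf
If $m(\tau)=\int e^{ia\cdot\tau}d\nu(a)$ for a finite measure $\nu$ on $\R^3$, put $m\cdot y=\int\alpha_a(y)\,d\nu(a)$. This multiplier has norm at most $\|\nu\|$, and $\delta_j$ corresponds to $i\tau_j$. We use the Arveson spectrum \cite{Ar}. For elements of compact spectrum, ${\rm sp}(yz)\subset{\rm sp}(y)+{\rm sp}(z)$, and $\varphi(y)=0$ unless $0\in{\rm sp}(y)$. The spectra of $w,b,b'$ lie in the cone $\tau_0\tau_2=\tau_1^2$.

Let $\theta\in C_c^\infty(\R^3)$ and $\theta_0\in C_c^\infty(\R)$ equal $1$ near the origin. As $R\to\infty$, one has $\theta_0(R\tau_0)\cdot\delta_0y=O(1/R)$. So the multipliers $\theta(\tau/R)(1-\theta_0(R\tau_0))$ converge to the identity on $w,b,b'$. They preserve the equation $\delta_0b'=\delta_1b$. We may therefore assume that the three spectra lie in a compact subset $K$ of
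$$
\{\,t(1,s,s^2)\ :\ t\neq0,\ s\in\R\,\}.
$$
Write $s=\tau_1/\tau_0$ and call it the slope. If three points of $K$ have sum zero, their slopes are equal. Indeed, up to three vectors $(1,s,s^2)$ with distinct slopes are linearly independent, so no slope can occur exactly once.

Choose $\kappa\in C_c^\infty(\R\setminus\{0\})$ with $0\leq\kappa\leq1$ and $\kappa=1$ near $\tau_0(K)$. Choose $\chi\geq0$ in $C_c^\infty(-1,1)$ with $\sum_j\chi(\,\cdot-j)=1$. For $0<\eta<1$, put
$$
m_j(\tau)=\kappa(\tau_0)\,\chi(s/\eta-j).
$$
The functions $m_j$ and $\eta^{-1}(s-\eta j)m_j$ are the pull-backs of two fixed test functions on $\R^2$ under the linear map $\tau\mapsto(\tau_0,\tau_1/\eta-j\tau_0)$. Their multiplier norms are thus bounded independently of $j$ and $\eta$.

Let $w_j,b_j,b_j'$ be the images of $w,b,b'$ under $m_j$. Only $O(1/\eta)$ of them are non-zero, and their sums are $w,b,b'$. From $\delta_0b'=\delta_1b$ we get $b_j'=(sm_j)\cdot b$. Hence
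\begin{equation}\label{PIECES}
\|b_j\|\leq C,\qquad\|b_j'-\eta j\,b_j\|\leq C\eta .
\end{equation}
Now expand
$$
\varphi(w[b',b])=\sum_{l,j,k}\varphi\Big(w_l\big((b_j'-\eta l\,b_j)\,b_k-b_j\,(b_k'-\eta l\,b_k)\big)\Big).
$$
By the remark on slopes, a term vanishes unless $|j-l|\leq1$ and $|k-l|\leq1$. By (\ref{PIECES}), each remaining term is at most $C'\eta\,\varphi(w_lw_l^*)^{1/2}$ in absolute value.

The form $\varphi(yz^*)$ is invariant, so it defines a unitary representation of $\R^3$ in which $m_l$ acts by functional calculus. Since $\sum m_l^2\leq1$, we have $\sum_l\varphi(w_lw_l^*)\leq\|w\|^2$. The Cauchy--Schwarz inequality then gives
$$
|\varphi(w[b',b])|\leq C''\,\eta\cdot\eta^{-1/2}.
$$
Let $\eta\to0$.
\EPf

\noindent{\sl Proof of Theorem \ref{CUBIC}.}
Suppose that such a quantization exists, and write $X=X_H$. Replace $A_\hbar$ by the $C^*$-algebra generated by $Q(C_c^\infty(M))$. The commuting flows of $X$, $HX$ and $H^2X$ induce an action of $\R^3$ on it. As $Q$ is continuous, this action is strongly continuous, each $Qu$ with $u\in C_c^\infty(M)$ is smooth, and
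$$
\delta_jQu=Q(H^jXu),\qquad(\delta_0\delta_2-\delta_1^2)Qu=0 .
$$

We may take $e$ real with $\|e\|_\infty=1$. The element $Qe$ is fixed by the action, and is non-zero for small $\hbar$. The states $\varphi$ with $\varphi((Qe)^2)=\|Qe\|^2$ form a non-empty, invariant, weak$^*$ compact convex set. By the Markov--Kakutani theorem, it contains an invariant state $\varphi_\hbar$.

Let $\nu(u)$ be the limit of $\varphi_\hbar(Qu)$ along an ultrafilter tending to $\hbar=0$. By (Q1) and (Q2), $\nu$ is a finite positive measure and $\nu(e^2)=1$. So the support of $\nu$ contains a point $x$ at which $X\neq0$.

Choose a real $c_0\in C_c^\infty(M)$ such that $Xc_0$ and $X^2c_0$ are both non-zero at $x$. Put $c=Xc_0$ and
$$
h=\{Hc,c\}=c\,Xc=X(c^2/2).
$$
Then $h(x)\neq0$, so $\nu(h^2)>0$. Lemma \ref{RES} applies to
$$
w=Qh=\delta_0Q(c^2/2),\qquad b=Qc=\delta_0Qc_0,\qquad b'=Q(Hc)=\delta_0Q(Hc_0).
$$
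It gives $\varphi_\hbar\big(Qh\,[Q(Hc),Qc]\big)=0$ for all small $\hbar$. By (Q3), $\varphi_\hbar((Qh)^2)\to0$. Thus $\nu(h^2)=0$, a contradiction.
\EPf

\subsection{Quantization is not a functor}

When all Hamiltonian diffeomorphisms are symmetries, the conclusion holds for a single linear map, with an explicit constant.

\begin{thm}\label{FUNCTOR}
Let $M$ be a Poisson manifold with non-zero bracket. There are $f,g\in C_c^\infty(M)$, with $\{f,g\}\neq0$, having the following property. Let $A$ be a normed algebra and let $Q:C_c^\infty(M)\to A$ be linear. Suppose that for each compactly supported Hamiltonian diffeomorphism $\Phi$ there is an isometric automorphism $\alpha$ of $A$ with $\alpha\circ Q=Q\circ\Phi^*$. Then, for all $z\in\C$,
$$
\big\|\,z\,[Qf,Qg]-Q\{f,g\}\,\big\|\ \geq\ \tfrac12\,\big\|Q\{f,g\}\big\| .
$$
In particular, no family of such maps satisfies (Q1) and (Q3).
\end{thm}

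\Pf
Near a point where the bracket is non-zero, choose coordinates $(q,p,y)$, centred at that point, with $\{p,q\}=1$ and with the $y$'s commuting with $q$ and $p$. Let
$$
H=\tfrac12(q^2+p^2),\qquad u=(q-ip)\,\rho(H,y),
$$
where $\rho(H,y)$ is a non-zero function compactly supported in the chart. Then $\{H,u\}=iu$. Take $f=Hu$ and $g=u$, so that $\{f,g\}=iu^2$.

Below, $\psi$ denotes a smooth function of $H$ on a compact interval containing $H({\rm supp}\,u)$. If $|\psi|=1$, write $\psi=e^{i\Theta'}$ with $\Theta$ real, and cut off $\Theta(H)$ outside a neighbourhood of ${\rm supp}\,u$. Its time-one flow multiplies $u$ and $Hu$ by $\psi$, and $u^2$ by $\psi^2$. A real $\psi$ with $\|\psi\|_\infty<1$ is the average of $e^{\pm i\arccos\psi}$. Hence, for all $\psi$,
\begin{equation}\label{SUP}
\|Q(\psi v)\|\leq2\,\|\psi\|_\infty\|Qv\|\qquad(v=u,\ Hu,\ u^2).
\end{equation}

Consider the quadratic map
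$$
D(\psi)=z\,[Q(\psi Hu),Q(\psi u)]-iQ(\psi^2u^2),
$$
and put $\varepsilon=\|D(1)\|$. By equivariance, $\|D(\psi)\|=\varepsilon$ whenever $|\psi|=1$. Let $\psi$ be real with $\|\psi\|_\infty<1$. By (\ref{SUP}), the function
$$
\zeta\longmapsto D\Big(\frac{\psi+\zeta}{1+\psi\zeta}\Big)
$$
is holomorphic near the closed unit disc, with values in the completion of $A$. It has norm $\varepsilon$ on the unit circle. The maximum principle and homogeneity give $\|D(\psi)\|\leq\varepsilon\|\psi\|_\infty^2$ for every real $\psi$.

Choose real functions $\chi_j$, supported in $|H-\eta j|<\eta$, with $\sum\chi_j^2=1$. Let $\sigma_j$ be independent random signs. Since $|\sum\sigma_j\chi_j|\leq\sqrt2$, the expectation of $D(\sum\sigma_j\chi_j)$ has norm at most $2\varepsilon$. This reads
\begin{equation}\label{SIGNS}
\Big\|\,z\sum_j[Q(\chi_jHu),Q(\chi_ju)]-iQ(u^2)\Big\|\leq2\varepsilon .
\end{equation}
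In the $j$-th commutator we may replace $H$ by $H-\eta j$. The sum of commutators is then the expectation of
$$
\Big[\,Q\Big(\sum_j\sigma_j(H-\eta j)\chi_ju\Big),\ Q\Big(\sum_j\sigma_j\chi_ju\Big)\Big].
$$
By (\ref{SUP}), its norm is at most $16\,\eta\,\|Qu\|^2$. Letting $\eta\to0$ in (\ref{SIGNS}) gives $\|Q(u^2)\|\leq2\varepsilon$.
\EPf

Thus the algebras $A_\hbar$ cannot depend functorially on $M$ with the maps $Q_\hbar$ natural on $C_c^\infty(M)$, even if the only morphisms are the automorphisms of one symplectic manifold. A canonical strict quantization of the test functions requires some additional structure, as envisaged in \cite[Question 22]{R2}.

\section{Mean value rules and the case $n=1$}\label{ONE}

Let $M=T^*\R^n$, with $\{p_j,q_k\}=\delta_{jk}$, and let $\mu:\R^n\to\R^d$ be a smooth function of $q$. A {\bf mean value rule} for $\mu$ is a smooth map $\epsilon(m,v)=m+v/2+O(|v|^2)$ such that
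$$
\Theta(m,v)=(\epsilon(m,v),\epsilon(m,-v))
$$
is a diffeomorphism of $\R^{2n}$ and
\begin{equation}\label{RULE}
\mu(\epsilon(m,v))-\mu(\epsilon(m,-v))=d\mu_m(v).
\end{equation}
The following is the tangent groupoid construction of Connes and Landsman \cite{La}, with $\Theta$ in place of the geodesic midpoint rule. Generalized means play the same role in time-frequency analysis \cite{FG}.

\begin{prop}
If $\mu$ has a mean value rule, then $T^*\R^n$ has an injective strict deformation quantization for which the Hamiltonian fields of the components of $\mu$ are symmetries. It is equivariant under their flows. If $\epsilon(m,v)-m$ is independent of $m$, the same holds for the translations of $\R^n$.
\end{prop}

\Pf
Let $\A$ consist of the functions $f(q,p)=\int\hat f(q,v)e^{-ip\cdot v}dv$ with $\hat f\in C_c^\infty(\R^{2n})$. Let $Qf$ be the operator on $L^2(\R^n)$ whose kernel at $(x,y)=\Theta(m,v)$ is
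$$
\hbar^{-n}\,\hat f(m,v/\hbar)\,|\det d\Theta(m,v)|^{-1/2}.
$$
The last factor is even in $v$ and equals $1$ at $v=0$. So $Q$ is a $*$-preserving bijection onto the algebra of smooth compactly supported kernels.

On compact sets, $m=\frac{x+y}2+O(|x-y|^2)$ and $v=x-y+O(|x-y|^3)$. The kernel therefore differs from Weyl's by $O(\hbar^{2-n})$, and both are supported in $|x-y|\leq C\hbar$. By Schur's test the two operators differ by $O(\hbar^2)$. Hence (Q1)--(Q3) follow from the same properties of Weyl quantization \cite{La}.

Let $\mu_j$ also denote the multiplication operator. By (\ref{RULE}), $\frac i\hbar[\mu_j,Qf]=Q\{\mu_j,f\}$, and conjugation by $e^{it\mu_j/\hbar}$ implements the flow. The assertion on translations is clear from the kernel.
\EPf

Now let $n=1$. For the parabola $\mu=(q,q^2)$ the rule is $\epsilon=m+v/2$, which gives Weyl quantization. For the hyperbola $\mu=(e^q,e^{-q})$, equation (\ref{RULE}) has the solution $\epsilon=m+{\rm arcsinh}(v/2)$. With $x-y=\hbar\alpha$, this reads
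$$
\frac v\hbar=\frac2\hbar\sinh\Big(\frac{\hbar\alpha}2\Big),
$$
which is the change of Fourier variable $\phi_\hbar$ in \cite[Section 4]{BM}. The two quantizations differ only by the Jacobian factor.

For the twisted cubic, Corollary \ref{COR} excludes every construction. The plane, as a homogeneous space of the nilpotent algebra with Hamiltonians $p,q,q^2,q^3$, has no invariant strict deformation quantization.

The results are sharp in the following sense. Weyl quantization of $\R^{2n}$ has the $n(2n+3)$-dimensional affine symplectic algebra as symmetries. On the cylinder $T^*S^1$, the function $H=p$ satisfies the hypothesis of Theorem \ref{CUBIC}. The flows of $H$ and $H^2$ are affine, so they preserve the Weyl product.

\section{Remark for further developments}\label{FURTHER}

Theorem \ref{MVT} gives a necessary condition, not a sufficient one. For the rotations of the sphere $V$ is the whole space, so Rieffel's example \cite{R1} is a different obstruction.

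Two hypotheses above may be artefacts of the proofs. We do not know whether Theorem \ref{DIM} holds for every Lie algebra of analytic symmetries. Transcendental vector fields can have too few relations for Lemma \ref{COUNT}. We also do not know whether Theorem \ref{CUBIC} holds without the function $e$, which serves to produce an invariant state.

Finally, on a homogeneous space, the map $Z\mapsto d^3\mu_Z(x)$ on the isotropy algebra, computed in Darboux coordinates, is the cocycle that obstructs an invariant symplectic connection. Theorem \ref{DIM} shows that it vanishes on the kernel of the linear isotropy. It would be interesting to determine exactly how much of its cohomology class is detected by (\ref{DIRAC}).

\begin{thebibliography}{ACMP}
\bibitem[ACMP]{ACMP} D. Arnal, J.-C. Cortet, P. Molin, G. Pinczon, Covariance and geometrical invariance in $*$ quantization, J. Math. Phys. 24 (1983), 276--283.
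\bibitem[Ar]{Ar} W. Arveson, On groups of automorphisms of operator algebras, J. Funct. Anal. 15 (1974), 217--243.
\bibitem[BG]{BG} P. Bieliavsky, V. Gayral, Deformation quantization for actions of K\"ahlerian Lie groups, Mem. Amer. Math. Soc. 236 (2015).
\bibitem[BM]{BM} P. Bieliavsky, M. Massar, Strict deformation quantization for actions of a class of symplectic Lie groups, arXiv:math/0011144.
\bibitem[Bo]{Bo} N. Bourbaki, {\it Groupes et alg\`ebres de Lie}, Hermann.
\bibitem[CT]{CT} R. Clou\^atre, E. Timko, Strict quantizations from deformations of operator algebras, arXiv:2612.06680.
\bibitem[Co]{Co} N. Conze, Espace des id\'eaux primitifs de l'alg\`ebre enveloppante d'une alg\`ebre de Lie nilpotente, J. Algebra 34 (1975), 444--450.
\bibitem[CGG]{CGG} L. Corwin, F. Greenleaf, G. Gr\'elaud, Direct integral decompositions and multiplicities for induced representations of nilpotent Lie groups, Trans. Amer. Math. Soc. 304 (1987), 549--583.
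\bibitem[D]{D} J. Dixmier, Repr\'esentations irr\'eductibles des alg\`ebres de Lie nilpotentes, An. Acad. Brasil. Ci. 35 (1963), 491--519.
\bibitem[FG]{FG} P. Flandrin, P. Gon\c calv\`es, Geometry of affine time-frequency distributions, Appl. Comput. Harmon. Anal. 3 (1996), 10--39.
\bibitem[GGT]{GGT} M. Gotay, H. Grundling, G. Tuynman, Obstruction results in quantization theory, J. Nonlinear Sci. 6 (1996), 469--498.
\bibitem[GH]{GH} P. Griffiths, J. Harris, Algebraic geometry and local differential geometry, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 355--452.
\bibitem[GR]{GR} S. Gutt, J. Rawnsley, Natural star products on symplectic manifolds and quantum moment maps, Lett. Math. Phys. 66 (2003), 123--139.
\bibitem[Ha]{Ha} E. Hawkins, An obstruction to quantization of the sphere, Comm. Math. Phys. 283 (2008), 675--699.
\bibitem[KL]{KL} G. Krause, T. Lenagan, {\it Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Amer. Math. Soc., 2000.
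\bibitem[La]{La} N. P. Landsman, {\it Mathematical topics between classical and quantum mechanics}, Springer, 1998.
\bibitem[Li]{Li} H. Li, Strict quantizations of almost Poisson manifolds, Comm. Math. Phys. 257 (2005), 257--272.
\bibitem[Mo]{Mo} G. D. Mostow, Fully reducible subgroups of algebraic groups, Amer. J. Math. 78 (1956), 200--221.
\bibitem[R1]{R1} M. A. Rieffel, Deformation quantization of Heisenberg manifolds, Comm. Math. Phys. 122 (1989), 531--562.
\bibitem[R2]{R2} M. A. Rieffel, Questions on quantization, Contemp. Math. 228 (1998), 315--326.
\bibitem[T]{T} X. Tang, A counter example of invariant deformation quantization, Travaux math\'ematiques 16 (2005).
\end{thebibliography}

\end{document}
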